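\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Discriminants and Mahler Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Mahler's inequality between the discriminant and the measure of a
polynomial to any number of variables. For a Laurent polynomial $f$ whose
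Newton polytope has dimension $n$ and normalized volume $V$, we bound the
principal determinant of $f$ by $V^V(18M(f)/\sqrt{n+1})^{(n+1)V}$. For every
simplex this is optimal up to the value of the constant $18$, and for every
polytope it is optimal up to a factor $C_n^V$. We prove a similar bound for
the classical discriminant of a form, which is optimal up to an absolute
constant for all degrees and all numbers of variables. As an application, we
show that smooth integral hypersurfaces of small Mahler measure are
equidistributed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Mahler measure $M(f)$ of a polynomial is the geometric mean of $|f|$ on
the unit torus. It is multiplicative, and for primitive integral $f$ its
logarithm is the canonical height of the hypersurface $f=0$. In 1964 Mahler
\cite{Ma3} proved that a polynomial of degree $d$ in one variable satisfies
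\begin{equation}
\label{mahler}
  |\Disc(f)|\le d^{\,d}\,M(f)^{2d-2},
\end{equation}
with equality for $f=1+t^d$. The strength of (\ref{mahler}) lies in the size
of its constant: after taking the root of order $2d-2$, it grows only like a
power of $d$. For this reason (\ref{mahler}) and its variants give bounds for
the separation of roots, and a proof of Bilu's equidistribution theorem
\cite{Bi} in dimension one.
\smallskip

It is natural to ask whether the same is true in several variables. Let $F$
be a form of degree $d$ in $N=n+1$ variables. Up to a power of $d$, its
discriminant is the resultant $\Res(\nabla F)$ of the partial derivatives, a
polynomial of degree $\delta=N(d-1)^n$ in the coefficients. The problem is to
find the size of the least number $C(N,d)$ such that
\[
  |\Res(\nabla F)|^{1/\delta}\le C(N,d)\,M(F)
\]
for all $F$. The known upper bounds for resultants, such as those of Sombra
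\cite{So} and Mart\'inez and Sombra \cite{MS}, are expressed through the
coefficients. Passing from the coefficients to $M(F)$ costs a factor
exponential in $d$ \cite{Ma2}, and the form $(x_0+x_1)^d$ shows that this
step cannot be improved. For $N\ge3$ we know of no earlier bound for $C(N,d)$
which is subexponential in $d$.
\smallskip

We solve this problem up to an absolute constant. For all $N,d\ge2$ we prove
that
\[
  \frac{d}{\sqrt N}\le C(N,d)\le \frac{7d}{\sqrt N}.
\]
The problem also has a toric form. To a lattice polytope $\Delta\subset\R^n$
of normalized volume $V$, Gelfand, Kapranov and Zelevinsky \cite{GKZ} attach
the {\it principal determinant} $E_\Delta(f)$ of a Laurent polynomial $f$
supported in $\Delta$. Our main result is the inequality
\begin{equation}
\label{main-intro}
  |E_\Delta(f)|\le V^V\left(\frac{18\,M(f)}{\sqrt N}\right)^{NV}.
\end{equation}
Thus the factor $d^{\,d}$ of (\ref{mahler}) becomes $V^V$, whatever the shape
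of $\Delta$. In each dimension we show that $V^V$ is the correct order of
magnitude for {\it every} polytope. We do not determine the exact best
constants for $n\ge2$.
\medskip

A few words are due on the method and on its sources. Mahler's proof writes
the discriminant as the square of a Vandermonde determinant in the roots, and
there is no such formula in several variables. We use instead a sequence of
determinants which are, up to negligible factors, multiples of powers of the
resultant. A connection of this kind between resultants and transfinite
diameters was found by DeMarco and Rumely \cite{DR}, and the resulting bound
for resultants is close to the concavity of the Monge--Amp\`ere energy (see
\cite{BB}). We give a direct proof of it. It then remains to compare the
geometric mean of the gradient of $f$ with that of $f$. For a single
derivative this was done by de Bruijn and Springer \cite{dBS} and by Mahler
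\cite{Ma1}. We average their inequality over a convex body of derivations
associated with $\Delta$. The volume of this body is controlled by the reverse
Santal\'o inequality \cite{BM,Ku}, and this is how $V^V$ appears.
\medskip

Sections 2 and 3 recall what we need about resultants and about the Mahler
measure. In Section 4 we bound the resultant of arbitrary Laurent polynomials.
Section 5 contains the proof of (\ref{main-intro}), in a stronger form
involving the Ronkin function. Projective hypersurfaces are treated in
Section 6, and lower bounds for arbitrary polytopes in Section 7. The
application to equidistribution is given in Section 8.

\section{Resultants and principal determinants}

Throughout the paper $n\ge1$, $N=n+1$, and $\Delta\subset\R^n$ is an
$n$-dimensional polytope with vertices in $\Z^n$. We write $\vol$ for the
Lebesgue measure, $\Vol=n!\vol$ for the normalized volume in $\R^n$, and
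$V=\Vol(\Delta)$. Put $A=\Delta\cap\Z^n$, and let $\iota$ be the index in
$\Z^n$ of the lattice generated by $A-A$. We denote by $L(\Delta)$ the space
of complex Laurent polynomials $f=\sum_{m\in A}a_mt^m$.

Let $X_A$ be the closure of the image of $(\C^*)^n$ in projective space under
the map $t\mapsto(t^m)_{m\in A}$. The tuples
$g=(g_0,\ldots,g_n)\in L(\Delta)^N$ with a common zero on $X_A$ form an
irreducible hypersurface. Its primitive equation $R$ has integer coefficients
and has degree $V/\iota$ in each $g_i$ \cite[Chapter 8]{GKZ}.

\begin{dfn}
The {\bf resultant} associated with $\Delta$ is $\Res_\Delta:=R^{\,\iota}$.
The {\bf principal determinant} of $f\in L(\Delta)$ is
\[
  E_\Delta(f):=\Res_\Delta\Bigl(f,\ t_1\frac{\partial f}{\partial t_1},\
  \ldots,\ t_n\frac{\partial f}{\partial t_n}\Bigr).
\]
Both are defined up to sign and have total degree $NV$.
\end{dfn}

For an $N\times N$ matrix $Q$ one has \cite[Chapter 8, \S2]{GKZ}
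\begin{equation}
\label{transf}
  \Res_\Delta(Qg)=(\det Q)^V\Res_\Delta(g).
\end{equation}
If $\iota=1$, then $E_\Delta$ is the principal $A$-determinant $E_A$ of
\cite[Chapter 10]{GKZ}. In general, (\ref{transf}) gives
$E_\Delta=\pm\iota^VE_A^{\,\iota}$, where $E_A$ is formed in the lattice
affinely generated by $A$. By this relation, the following theorem, usually
stated for $\iota=1$, holds for every $\iota$.

\begin{theo}[\cite{GKZ}, Chapter 10, Theorem 1.4]
\label{gkz}
Let $\mathcal T$ be a coherent triangulation of $\Delta$ with vertices in $A$.
For $m\in A$, let $\varphi(m)$ be the sum of $\Vol(\sigma)$ over the
$n$-simplices $\sigma\in\mathcal T$ having $m$ as a vertex. Then $E_\Delta$
contains the term
\[
  \pm\prod_{\sigma\in\mathcal T}\Vol(\sigma)^{\Vol(\sigma)}
  \prod_{m\in A}a_m^{\varphi(m)}.
\]
\end{theo}

\begin{exam}
\label{segment}
For $\Delta=[0,d]$ we have $E_\Delta(f)=\pm a_0a_d\Disc(f)$. Since
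$|a_0|,|a_d|\le M(f)$, inequality (\ref{mahler}) gives
$|E_\Delta(f)|\le d^{\,d}M(f)^{2d}$, with equality for $1+t^d$.
\end{exam}

We write $|\cdot|$ for the Euclidean norm on $\C^N$. Suppose that
$\Res_\Delta(g)\ne0$. Since $X_A$ is compact, there is a constant $c>0$ such
that
\begin{equation}
\label{nozero}
  |g(t)|\ge c\max_{m\in A}|t^m|,\qquad t\in(\C^*)^n.
\end{equation}
Moreover, $g$ is then a system of parameters of degree $1$ in the graded ring
\[
  S=\bigoplus_{k\ge0}S_k,\qquad S_k=L(k\Delta).
\]
This ring is Cohen--Macaulay \cite{Ho}. Hence the Hilbert function of $S/(g)$
does not depend on $g$, and any homogeneous elements which give a basis of
$S/(g)$ form a basis of $S$ as a free module over $\C[g_0,\ldots,g_n]$. We put
$s_k=\dim S_k$, so that $s_k\sim\vol(\Delta)k^n$.

\section{Mahler measure and Ronkin function}

Let $\T\subset(\C^*)^n$ be the compact torus with its Haar probability measure
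$dt$. For $u\in\R^n$ we write $e^ut=(e^{u_1}t_1,\ldots,e^{u_n}t_n)$.

\begin{dfn}
Let $g$ be a nonzero Laurent polynomial, or a nonzero tuple of Laurent
polynomials. Its {\bf Ronkin function} is
\[
  \rho_g(u):=\int_\T\log|g(e^ut)|\,dt,\qquad u\in\R^n.
\]
We put $m(g):=\rho_g(0)$ and call $M(g):=e^{m(g)}$ the {\bf Mahler measure}
of $g$, with $M(0):=0$. The {\bf roof function} of $g$ is
\[
  \vartheta_g(p):=\inf_{u\in\R^n}\bigl(\rho_g(u)-\<p,u\>\bigr).
\]
\end{dfn}

The function $\vartheta_g$ is concave, and $\vartheta_g\le m(g)$. Ronkin
functions are studied in \cite{PR}. Integrals of roof functions occur in the
theory of heights on toric varieties \cite{BPS,Gu}.

For $f=\sum a_mt^m$ and any vertex $v$ of the Newton polytope of $f$, one has
\begin{equation}
\label{vertex}
  |a_v|\le M(f)\le\Bigl(\sum_m|a_m|^2\Bigr)^{1/2}.
\end{equation}
The second inequality follows from the concavity of the logarithm. For the
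first one, choose $\nu\in\Z^n$ whose minimum on the Newton polytope is
attained only at $v$, and apply Jensen's formula on the circles
$z\mapsto(z^{\nu_1}t_1,\ldots,z^{\nu_n}t_n)$.

We also need the following classical inequality.

\begin{theo}[\cite{dBS}]
\label{dbs}
For arbitrary complex numbers $p_j,q_j$ one has
\[
  M\Bigl(\sum_{j=0}^D\tbinom Dj p_jq_jz^j\Bigr)\le
  M\Bigl(\sum_{j=0}^D\tbinom Dj p_jz^j\Bigr)\,
  M\Bigl(\sum_{j=0}^D\tbinom Dj q_jz^j\Bigr).
\]
\end{theo}

\begin{coro}
\label{deriv}
Let $f=\sum a_mt^m\in L(\Delta)$, let $\ell$ be a real affine function on
$\R^n$, and put $f_\ell:=\sum\ell(m)a_mt^m$. Then
\[
  M(f_\ell)\le M(f)\max_\Delta|\ell|.
\]
\end{coro}

\begin{proof}
For $\Delta=[0,D]$, apply Theorem~\ref{dbs} with $q_j=\ell(j)$. The polynomial
\[
  \sum_{j=0}^D\tbinom Dj\ell(j)z^j=(1+z)^{D-1}\bigl(\ell(0)+\ell(D)z\bigr)
\]
has measure $\max(|\ell(0)|,|\ell(D)|)$. After a translation, this proves the
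claim for all lattice segments.

Next let $n$ be arbitrary and $\ell(m)=a+b\<\nu,m\>$, where $a,b\in\R$ and
$\nu\in\Z^n\setminus\{0\}$. For $t\in\T$, the Laurent polynomial
$z\mapsto f(z^{\nu_1}t_1,\ldots,z^{\nu_n}t_n)$ is supported in the segment
$\<\nu,\Delta\>$. We apply to it the case just proved, take logarithms and
integrate over $t$. This gives the claim for $\ell$. Such functions $\ell$ are
dense among all affine functions, and $M$ is continuous on $L(\Delta)$ by a
theorem of Boyd \cite{Bo}.
\end{proof}

\section{An upper bound for the resultant}

In this section we fix $g\in L(\Delta)^N$ with $\Res_\Delta(g)\ne0$. Implied
constants may depend on $\Delta$ and $g$, but not on $k$.

Choose monomials $b_j\in S_{r_j}$ which give a basis of $S/(g)$, and let
$r=\max r_j$. There are exactly $s_k$ pairs $(j,\alpha)$ with
$\alpha\in\Z_{\ge0}^N$ and $r_j+|\alpha|=k$, where $|\alpha|=\sum\alpha_i$.
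For a variable tuple $h\in L(\Delta)^N$, let $D_k(h)$ be the determinant of
the corresponding elements $b_jh^\alpha$ in the monomial basis of $S_k$. It is
a homogeneous polynomial in the coefficients of $h$, with integer coefficients
and of degree $ks_k+O(k^n)$. By construction, $D_k(g)\ne0$ for all $k$.

\begin{prop}
\label{Dk}
One has
\[
  \log|D_k(g)|\ge\frac{ks_k}{NV}\log|\Res_\Delta(g)|-O(k^n).
\]
\end{prop}

\begin{proof}
Suppose that $R,D_0,\ldots,D_r$ do not vanish at $h$. The ring $S/(h)$ has the
same Hilbert function as $S/(g)$, so it is zero in degrees above $r$, and the
$b_j$ give a basis of it. Hence no $D_k$ vanishes at $h$. It follows that
every irreducible factor of $D_k$ divides $RD_0\cdots D_r$. By Gauss's lemma,
\[
  D_k=c_k\,R^{e_k}\prod_iP_i^{e_{ki}},\qquad c_k\in\Z\setminus\{0\},
\]
where the $P_i$ are the finitely many nonconstant primitive irreducible
factors of $D_0\cdots D_r$ other than $\pm R$. None of them vanishes at $g$.

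We claim that $e_{ki}=O(k^n)$. Take a tuple $h'$ with $P_i(h')=0$ and
$R(h')\ne0$. Choose a monomial basis $(b_j')$ of $S/(h')$, and let $D_k'$ be
the corresponding determinants. They do not vanish at $h'$, so they are not
divisible by $P_i$. For general $h$, both $(b_j)$ and $(b_j')$ are bases of
$S$ over $\C[h]$, and the transition matrix is block triangular with respect
to the degree. Let $\beta_0(h),\ldots,\beta_r(h)$ be the determinants of its
diagonal blocks. Then
\[
  D_k=\pm D_k'\prod_{j=0}^{\min(k,r)}\beta_j^{\binom{k-j+n}{n}}.
\]
These identities for $k\le r$ show that the $\beta_j$ are nonzero rational
functions. Taking the order along $P_i$, we obtain the claim.

Comparison of degrees now gives $e_k\deg R=ks_k+O(k^n)$. It remains to use
$|c_k|\ge1$, $\deg R=NV/\iota$ and $\Res_\Delta=R^{\,\iota}$.
\end{proof}

Let $\mathbf x=(x_m)$ be a family of points of $(\C^*)^n$ indexed by the $s_k$
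lattice points $m$ of $k\Delta$. Its {\it Vandermonde determinant} is
\[
  W(\mathbf x):=\det\bigl(x_m^{m'}\bigr)_{m,m'\in k\Delta\cap\Z^n}.
\]
We put
\[
  \gamma_N:=\frac12\Bigl(\frac12+\frac13+\cdots+\frac1N\Bigr).
\]
Since $1+2\gamma_N-\log N$ exceeds Euler's constant, we have
\begin{equation}
\label{gammaN}
  e^{-\gamma_N}\le1.24/\sqrt N.
\end{equation}

\begin{prop}
\label{points}
There is a sequence $\varepsilon_k\to0$ such that, for every family
$\mathbf x$ with $W(\mathbf x)\ne0$,
\[
  \frac{\log|\Res_\Delta(g)|}{NV}+\gamma_N\le
  \frac1{s_k}\sum_m\log|g(x_m)|-\frac{\log|W(\mathbf x)|}{ks_k}
  +\varepsilon_k .
\]
\end{prop}

\begin{proof}
Let $c_\alpha=|\alpha|!/(\alpha_0!\cdots\alpha_n!)$. Consider the square
matrix with entries
\[
  c_\alpha^{1/2}\,b_j(x_m)\,g(x_m)^\alpha,
\]
whose rows are indexed by $m$ and whose columns are indexed by $(j,\alpha)$.
Its determinant is
$\pm D_k(g)W(\mathbf x)\prod_{(j,\alpha)}c_\alpha^{1/2}$. By the multinomial
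theorem and (\ref{nozero}), the square of the length of its $m$-th row is
\[
  \sum_j|b_j(x_m)|^2\,|g(x_m)|^{2(k-r_j)}\le C\,|g(x_m)|^{2k}
\]
for $k\ge r$, where $C$ does not depend on $k$ or $\mathbf x$. Hadamard's
inequality yields
\[
  \log|D_k(g)|+\log|W(\mathbf x)|+\frac12\sum_{(j,\alpha)}\log c_\alpha
  \le k\sum_m\log|g(x_m)|+O(s_k).
\]
By Stirling's formula,
$\log c_\alpha=-|\alpha|\sum y_i\log y_i+O(\log k)$, where
$y=\alpha/|\alpha|$. The mean value of $-\sum y_i\log y_i$ on the simplex
$\{y_i\ge0,\ \sum y_i=1\}$ is
\[
  -Nn\int_0^1y(1-y)^{n-1}\log y\,dy=2\gamma_N.
\]
Hence $\frac12\sum\log c_\alpha=(\gamma_N+o(1))\,ks_k$. We conclude by
dividing by $ks_k$ and applying Proposition~\ref{Dk}.
\end{proof}

\begin{theo}
\label{resbound}
If $\Res_\Delta(g)\ne0$, then
\[
  \frac{\log|\Res_\Delta(g)|}{NV}+\gamma_N\le
  \frac1{\vol(\Delta)}\int_\Delta\vartheta_g(p)\,dp\le m(g).
\]
\end{theo}

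\begin{proof}
Take $x_m=e^{u_m}\tau_m$, where the $u_m\in\R^n$ are arbitrary and the
$\tau_m$ are independent and uniformly distributed on $\T$. Regard $W$ as a
Laurent polynomial in all the $\tau_m$. Its exponents are the rearrangements
of the list of lattice points of $k\Delta$. They all have the same Euclidean
length, so each of them is a vertex of the Newton polytope. Applying
(\ref{vertex}) to the diagonal term, we get
\[
  \E\log|W(\mathbf x)|\ge\sum_m\<m,u_m\>,
\]
where $\E$ denotes the expectation. Therefore Proposition~\ref{points} gives
\[
  \frac{\log|\Res_\Delta(g)|}{NV}+\gamma_N\le
  \frac1{s_k}\sum_m\bigl(\rho_g(u_m)-\<m/k,u_m\>\bigr)+\varepsilon_k.
\]
Taking the infimum over each $u_m$, we may replace the $m$-th summand by
$\vartheta_g(m/k)$. The function $\vartheta_g$ is concave, and by
(\ref{nozero}) it is bounded on $\Delta$. So these Riemann sums converge to
its mean value.
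\end{proof}

\begin{exam}
Let $\Delta$ be the standard simplex and $g=(1,t_1,\ldots,t_n)$. Then
$\vartheta_g(p)=-\frac12\sum_{i=0}^np_i\log p_i$, where
$p_0=1-p_1-\cdots-p_n$. The first inequality of Theorem~\ref{resbound} is an
equality in this case.
\end{exam}

\section{Mahler's inequality for Laurent polynomials}

We begin with an elementary estimate for random linear forms.

\begin{prop}
\label{random}
Let $\ell$ be a bounded random vector in $\R^N$, and let $Q$ be a real
invertible matrix. Suppose that, for each nonzero $a\in\R^N$, the variable
$\<\ell,a\>$ has a density bounded by $1/(\sqrt2\,|Qa|)$. Then, for all
$z\in\C^N$,
\[
  \log|Qz|\le\E\log\Bigl|\sum_i\ell_iz_i\Bigr|+\log(2e).
\]
\end{prop}

\begin{proof}
Among real variables $Y$ with density at most $p$, the least value of
$\E\log|Y|$ is attained by the uniform distribution on
$[-\frac1{2p},\frac1{2p}]$, and it equals $-\log(2ep)$. For $z\ne0$, let $a$
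be the real or the imaginary part of $z$, chosen so that
$|Qa|\ge|Qz|/\sqrt2$. Then
\[
  \E\log\Bigl|\sum_i\ell_iz_i\Bigr|\ge\E\log|\<\ell,a\>|
  \ge\log\frac{|Qa|}{\sqrt2\,e}\ge\log\frac{|Qz|}{2e}.\qedhere
\]
\end{proof}

We identify $\ell=(\ell_0,\ldots,\ell_n)\in\R^N$ with the affine function
$\ell(m)=\ell_0+\ell_1m_1+\cdots+\ell_nm_n$.

\begin{dfn}
Let $B_\Delta\subset\R^N$ be the symmetric convex body
\[
  B_\Delta:=\{\ell\ :\ |\ell|\le1\mbox{ on }\Delta\}.
\]
We denote by $Q_\Delta$ the positive square root of the covariance matrix of
the uniform distribution on $B_\Delta$.
\end{dfn}

\begin{prop}
\label{det}
One has
\[
  \det Q_\Delta\ge\frac1V\Bigl(\frac{\pi}{8e}\Bigr)^{N/2}.
\]
\end{prop}

\begin{proof}
The body $B_\Delta$ is polar to
\[
  K=\conv\bigl((\{1\}\times\Delta)\cup(\{-1\}\times(-\Delta))\bigr).
\]
An inequality of Rogers and Shephard \cite{RS} states that
\[
  \vol(K)\le\frac{2^N}{N}\vol(\Delta)=\frac{2^NV}{N!}.
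\]
By Kuperberg's theorem \cite{Ku}, the product of the volumes of a symmetric
convex body in $\R^N$ and of its polar is at least $\pi^N/N!$. Hence
$\vol(B_\Delta)\ge(\pi/2)^N/V$. Finally, among all distributions with a given
covariance the Gaussian has the largest entropy, so
$\vol(B_\Delta)\le(2\pi e)^{N/2}\det Q_\Delta$.
\end{proof}

We can now prove our main result.

\begin{theo}
\label{main}
Let $\Delta$ be any $n$-dimensional lattice polytope, and let
$f\in L(\Delta)$ satisfy $E_\Delta(f)\ne0$. Then
\[
  \log|E_\Delta(f)|\le V\log V+N!\int_\Delta\vartheta_f(p)\,dp
  +NV\log\frac{18}{\sqrt N}.
\]
In particular, every $f\in L(\Delta)$ satisfies
\[
  |E_\Delta(f)|\le V^V\left(\frac{18\,M(f)}{\sqrt N}\right)^{NV}.
\]
\end{theo}

\begin{proof}
Put
\[
  h=\Bigl(f,\ t_1\frac{\partial f}{\partial t_1},\ \ldots,\
  t_n\frac{\partial f}{\partial t_n}\Bigr),\qquad g=Q_\Delta h .
\]
Then $\sum\ell_ih_i=f_\ell$. Let $\ell$ be uniformly distributed on
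$B_\Delta$. For nonzero $a\in\R^N$, the variable $\<\ell,a\>$ has an even
log-concave density and standard deviation $|Q_\Delta a|$. An even log-concave
density with standard deviation $s$ is bounded by $1/(\sqrt2\,s)$ (see
\cite{He,Ba2}). So Proposition~\ref{random} gives, at each point of
$(\C^*)^n$,
\[
  \log|g|\le\E\log|f_\ell|+\log(2e).
\]
We integrate this inequality over $e^u\T$, exchange the two integrations, and
apply Corollary~\ref{deriv} to $f(e^ut)$. We obtain
$\rho_g(u)\le\rho_f(u)+\log(2e)$ for all $u$. Hence
$\vartheta_g\le\vartheta_f+\log(2e)$.

By (\ref{transf}), $\Res_\Delta(g)=(\det Q_\Delta)^VE_\Delta(f)$. Now
Theorem~\ref{resbound} and Proposition~\ref{det} give
\[
  \frac{\log|E_\Delta(f)|}{NV}\le\frac{\log V}{N}
  +\frac1{\vol(\Delta)}\int_\Delta\vartheta_f(p)\,dp
  +\log\Bigl(2e\sqrt{8e/\pi}\Bigr)-\gamma_N.
\]
Since $2e\sqrt{8e/\pi}<14.4$ and $14.4\cdot1.24<18$, the first assertion
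follows from (\ref{gammaN}). The second follows from $\vartheta_f\le m(f)$.
\end{proof}

Theorem~\ref{gkz} expresses the extreme coefficients of $E_\Delta$ through an
entropy. We obtain a bound of the same form for all its coefficients.

\begin{coro}
The coefficient of any monomial $\prod a_m^{k_m}$ in $E_\Delta$ has absolute
value at most
\[
  V^V\Bigl(\frac{18}{\sqrt N}\Bigr)^{NV}
  \prod_{m\,:\,k_m>0}\Bigl(\frac{NV}{k_m}\Bigr)^{k_m/2}.
\]
\end{coro}

\begin{proof}
We may assume that $\sum k_m=NV$. If $|a_m|^2=k_m/(NV)$ for all $m$, then
$M(f)\le1$ by (\ref{vertex}). Apply Theorem~\ref{main} and Cauchy's
inequality.
\end{proof}

\section{Projective hypersurfaces}

Let $F(x_0,\ldots,x_n)$ be a form of degree $d\ge2$. We identify forms with
Laurent polynomials by setting $x_0=1$ and $x_i=t_i$; this does not change the
Mahler measure. Let $\Sigma$ be the standard simplex. Then the gradient
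$\nabla F$ is a tuple in $L((d-1)\Sigma)^N$, and $\Res_{(d-1)\Sigma}$ is the
classical resultant, which we denote by $\Res$. One has
\cite[Chapter 13, \S1]{GKZ}
\[
  \Res(\nabla F)=\pm d^{\,a}\Disc(F),\qquad a=\frac{(d-1)^N-(-1)^N}{d},
\]
and both sides have degree $\delta=N(d-1)^n$.

\begin{prop}
\label{grad}
Every form $F$ of degree $d$ satisfies $M(\nabla F)\le2ed\,M(F)$.
\end{prop}

\begin{proof}
Let $\ell$ be uniformly distributed on the cube $[-1,1]^N$. The function
$m\mapsto\frac1d\sum_{i=0}^n\ell_im_i$, where $m_0=d-m_1-\cdots-m_n$, is affine
and has absolute value at most $1$ on $d\Sigma$. By Corollary~\ref{deriv},
\[
  M\Bigl(\sum_{i=0}^n\ell_ix_i\frac{\partial F}{\partial x_i}\Bigr)\le d\,M(F).
\]
Ball \cite{Ba1} proved that every hyperplane section of a unit cube has volume
at most $\sqrt2$. This means that $\<\ell,a\>$ has density at most
$1/(\sqrt2\,|a|)$. We apply Proposition~\ref{random} with $Q$ the identity
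matrix and $z_i=x_i\partial F/\partial x_i$, and integrate over $\T$, where
$|z|=|\nabla F|$.
\end{proof}

\begin{theo}
\label{forms}
Every complex form $F$ of degree $d\ge2$ in $N\ge2$ variables satisfies
\[
  |\Res(\nabla F)|\le\left(\frac{7d\,M(F)}{\sqrt N}\right)^{N(d-1)^{N-1}}.
\]
For no pair $(N,d)$ can the number $7$ be replaced by a number less than $1$.
\end{theo}

\begin{proof}
By Theorem~\ref{resbound} and Proposition~\ref{grad},
\[
  |\Res(\nabla F)|^{1/\delta}\le e^{-\gamma_N}M(\nabla F)
  \le2e\cdot e^{-\gamma_N}d\,M(F).
\]
The first assertion follows from (\ref{gammaN}), since $2e\cdot1.24<7$. The
Fermat form $F=x_0^d+\cdots+x_n^d$ has $|\Res(\nabla F)|=d^{\,\delta}$, and
$M(F)\le\sqrt N$ by (\ref{vertex}). This proves the second assertion.
\end{proof}

\begin{rem}
For $N=2$, Mahler's inequality (\ref{mahler}) says that
$|\Res(\nabla F)|\le(d\,M(F))^\delta$, and the Fermat form is extremal. We do
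not know whether the Fermat form is exactly extremal for $N\ge3$.
\end{rem}

\section{Lower bounds for arbitrary polytopes}

We denote the best constant for the polytope $\Delta$ by
\[
  \kappa(\Delta):=\sup_{0\ne f\in L(\Delta)}\frac{|E_\Delta(f)|^{1/V}}{M(f)^N}.
\]
Example~\ref{segment} says that $\kappa([0,d])=d$, and Theorem~\ref{main} says
that $\kappa(\Delta)\le18^NN^{-N/2}V$.

\begin{dfn}
The {\it entropy} of a triangulation $\mathcal T$ of $\Delta$ is the following
sum over its $n$-simplices:
\[
  H(\mathcal T):=-\sum_{\sigma\in\mathcal T}
  \frac{\Vol(\sigma)}{V}\log\frac{\Vol(\sigma)}{V}.
\]
\end{dfn}

\begin{prop}
\label{lower}
For every coherent triangulation $\mathcal T$ of $\Delta$ with vertices in
$A$, one has
\[
  \kappa(\Delta)\ge N^{-N/2}\,V\,e^{-(1+N/2)H(\mathcal T)}.
\]
\end{prop}

\begin{proof}
Choose a simplex $\sigma\in\mathcal T$ with probability $\Vol(\sigma)/V$, and
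then choose one of its vertices uniformly. The point $m$ is obtained with
probability $p_m=\varphi(m)/(NV)$, so
\[
  -\sum_mp_m\log p_m\le H(\mathcal T)+\log N.
\]
By Theorem~\ref{gkz} and Cauchy's inequality, there is a polynomial $f$ with
$|a_m|^2=p_m$ for all $m$ such that
\[
  \frac1V\log|E_\Delta(f)|\ge\log V-H(\mathcal T)+\frac N2\sum_mp_m\log p_m.
\]
It satisfies $M(f)\le1$ by (\ref{vertex}).
\end{proof}

\begin{prop}
\label{entropy}
Every $n$-dimensional polytope $\Delta$ has a coherent triangulation, using
only the vertices of $\Delta$, whose entropy is bounded in terms of $n$ alone.
\end{prop}

\begin{proof}
The statement is affinely invariant. By John's theorem, we may assume that
$\Delta$ contains the unit ball and lies in the concentric ball of radius $n$.
For $j\ge1$, choose a $2^{-j}/(2n)$-net of the unit sphere with at most
$(5n2^j)^n$ points. For each vector of this net, choose a vertex of $\Delta$
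which maximizes the scalar product with it. Let $A_j$ be the set of vertices
chosen at steps $1,\ldots,j$, and put $\Delta_j=\conv(A_j)$ and
$\Delta_0=\emptyset$. On the unit sphere, the support functions of $\Delta$
and $\Delta_j$ differ by at most $2^{-j}$. Hence
\[
  |A_j|\le2(5n2^j)^n,\qquad(1-2^{-j})\Delta\subset\Delta_j\subset\Delta,
\]
and $\Delta_j=\Delta$ for large $j$.

Order the vertices so that each $A_j$ is an initial segment, and let
$\mathcal T$ be the placing triangulation for this order. It is coherent,
being defined by rapidly increasing heights, and it restricts to a
triangulation of each $\Delta_j$. There are at most $|A_j|^N$ simplices of
$\mathcal T$ which lie in $\Delta_j$ but not in $\Delta_{j-1}$. Together they
occupy a fraction $q_j\le n2^{1-j}$ of the volume. Therefore
\[
  H(\mathcal T)\le\sum_{j\ge1}q_j\Bigl(\log\frac1{q_j}+N\log|A_j|\Bigr),
\]
and this sum is bounded in terms of $n$.
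\end{proof}

A simplex has a triangulation of entropy $0$. So Theorem~\ref{main} and the
last two propositions give the following statement.

\begin{theo}
For every lattice simplex $\Delta$,
\[
  N^{-N/2}\,V\le\kappa(\Delta)\le18^NN^{-N/2}\,V.
\]
There is a constant $c_n>0$, depending only on $n$, such that every
$n$-dimensional lattice polytope $\Delta$ satisfies
\[
  c_nV\le\kappa(\Delta)\le18^NN^{-N/2}\,V.
\]
\end{theo}

\section{Equidistribution of smooth hypersurfaces}

In one variable, the roots of a polynomial for which (\ref{mahler}) is nearly
an equality are nearly uniformly distributed on the unit circle. We now prove
the corresponding statement for hypersurfaces. We normalize $dd^c$ so that
$dd^c\log|F|$ is the current of integration $[F=0]$.

\begin{theo}
\label{equi}
Fix $n$, and let $F$ run through a sequence of nonsingular complex forms whose
degrees $d$ tend to infinity. Assume that
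\[
  m(F)\le\frac1\delta\log|\Res(\nabla F)|+o(d).
\]
Then the functions
\[
  \psi_F(x):=\frac1d\bigl(\log|F(x)|-m(F)\bigr)-\log\max_i|x_i|
\]
tend to $0$ in $L^1(\P^n)$ for the Fubini--Study volume. Consequently, the
currents $\frac1d[F=0]$ converge to $dd^c\log\max_i|x_i|$.
\end{theo}

\begin{proof}
Put $g=\nabla F$, $\Delta=(d-1)\Sigma$ and
\[
  J:=m(g)-\frac1\delta\log|\Res(g)|.
\]
Euler's formula gives $|F|\le\sqrt N\,|g|$ on $\T$. Together with
Proposition~\ref{grad}, this shows that $m(g)=m(F)+O(\log d)$. By
Theorem~\ref{resbound} and the hypothesis, $0\le J=o(d)$.
\medskip

{\sc Step 1.} We show that the Fourier coefficients
\[
  c_w=\int_\T t^w\log|g(t)|\,dt,\qquad w\in\Z^n\setminus\{0\},
\]
are $o(d)$, uniformly in $w$. Write $w=qw_0$ with $w_0$ primitive and $q\ge1$,
and choose monomial coordinates $(y,y')$ on $\T$ with $y=t^{w_0}$. In
Proposition~\ref{points}, take independent points $x_m=(y_m,y_m')\in\T$ with
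density $1+2\operatorname{Re}(ay^q)$, where $|a|\le1/2$.

Regard $W$ as a Laurent polynomial in the $y_m'$. As before, all its exponents
have the same length, so they are vertices. Consider the exponent of the
diagonal term. Its coefficient is, up to sign and a monomial, a product of
ordinary Vandermonde determinants in the $y_m$, one for each lattice line
parallel to $w_0$. By (\ref{vertex}),
\[
  \E\log|W|\ge\sum_{\{m,\tilde m\}}\E\log|y_m-y_{\tilde m}|,
\]
where the sum runs over the pairs of distinct lattice points of $k\Delta$
lying on such a line. Each summand equals $-|a|^2/q$, as one sees from the
Fourier series of $\log|1-y|$. Each line contains at most $kd+1$ lattice
points of $k\Delta$, so there are at most $s_kkd/2$ pairs. Letting
$k\to\infty$ for fixed $F$, we obtain
\[
  -2\operatorname{Re}(ac_w)\le J+\tfrac12d|a|^2.
\]
Hence $|c_w|\le J/(2\varepsilon)+\varepsilon d/4$ for every
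$0<\varepsilon\le1/2$, which proves the claim.
\medskip

{\sc Step 2.} We show that $\psi_F\le o(1)$ uniformly on $\P^n$. Fix $0<r<1$.
The function $\log|g|$ is plurisubharmonic on $\C^n$, so on the polydisc it is
at most its Poisson integral. Thus
\[
  \max_{t\in\T}\log|g(rt)|\le
  m(g)+\Bigl(\frac{1+r}{1-r}\Bigr)^n\sup_{w\ne0}|c_w|.
\]
Since $g$ has degree less than $d$, we also have
\[
  \max_{t\in\T}\log|g(t)|\le\max_{t\in\T}\log|g(rt)|+d\log(1/r).
\]
As $r$ is arbitrary, Step 1 gives $\max_\T\log|g|\le m(g)+o(d)$. Hence
$\max_\T\log|F|\le m(F)+o(d)$. The claim follows from the maximum principle in
the unit polydisc of $\C^N$.
\medskip

{\sc Step 3.} We bound the mean of $\psi_F$ from below. For $u\in\R^n$, put
$\|u\|=\max|u_i|$ and $u^+=\max(0,u_1,\ldots,u_n)$. Let $v$ be a vertex of
$\Delta$ with $\<v,u\>=(d-1)u^+$, and fix $0<\varepsilon<1$. By
Theorem~\ref{resbound}, the nonnegative function $m(g)-\vartheta_g$ has mean
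value at most $J$ on $\Delta$. So it is at most $J\varepsilon^{-n}$ at some
point $p$ of $(1-\varepsilon)v+\varepsilon\Delta$. Therefore
\[
  \rho_g(u)\ge\vartheta_g(p)+\<p,u\>\ge
  m(g)-J\varepsilon^{-n}+(d-1)\bigl(u^+-2\varepsilon\|u\|\bigr).
\]
On the other hand, Proposition~\ref{grad}, applied to
$F(x_0,e^{u_1}x_1,\ldots,e^{u_n}x_n)$, gives
\[
  \rho_g(u)\le\rho_F(u)+\log(2ed)+\|u\|.
\]
It follows that the mean of $\psi_F$ on $e^u\T$ is at least
\[
  -o(1)-(2\varepsilon+2/d)\|u\|,
\]
where the term $o(1)$ does not depend on $u$. The Fubini--Study volume is
$\T$-invariant, and $\|u\|$ is integrable with respect to it. Since
$\varepsilon$ is arbitrary, we get $\liminf\int_{\P^n}\psi_F\ge0$. Together
with Step 2, this proves that $\psi_F\to0$ in $L^1$. The statement about
currents follows by applying $dd^c$.
\end{proof}

\begin{coro}
\label{bilu}
Let $F$ run through a sequence of nonsingular forms in $N$ variables with
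integer coefficients, such that $d\to\infty$ and $m(F)=o(d)$. Then
\[
  \frac1d[F=0]\longrightarrow dd^c\log\max_i|x_i|.
\]
\end{coro}

\begin{proof}
The number $\Res(\nabla F)$ is a nonzero integer, so Theorem~\ref{equi}
applies.
\end{proof}

\begin{rem}
For $n=1$, Corollary~\ref{bilu} gives the one-dimensional case of Bilu's
theorem \cite{Bi}. For $n\ge2$ one cannot replace ``nonsingular'' by
``squarefree'', as the forms $x_0^d-x_1^d$ show. Estimates related to Step 2
were obtained for irreducible integer polynomials by Amoroso and Mignotte
\cite{AM}. Autissier \cite{Au} proved equidistribution for generic sequences
of subvarieties of small height. His theorem concerns the canonical measures
carried by the subvarieties, whereas Corollary~\ref{bilu} concerns the full
currents of integration.
\end{rem}

\end{document}
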